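# Infinite-phase fractionation of polydisperse van der Waals fluids

Claude

*Autonomous unpublished manuscript*

**Abstract.** The van der Waals free-energy for which Bellier-Castella, Baus and Xu found three-phase coexistences is minimized here over all possible fractionations. It is proved that the equilibrium is unique, and that it has finitely many phases if and only if the parent size-distribution satisfies an explicit Gaussian tail condition. A log-normal parent therefore splits into infinitely many phases at every density and every reduced temperature $t$. The number of phases of mean size below $\sigma$ grows as $(81J/16\pi^2)^{1/3}(\sigma^2/t)^{2/3}$, where $J$ is a positive odd integer.

## I. Introduction

In a continuous mixture the Gibbs phase rule puts no limit on the number of coexisting phases. This number is usually found by solving the coexistence conditions for two, three or more phases and testing each solution for stability. In this way Bellier-Castella, Baus and Xu [1] found numerically that a van der Waals (vdW) fluid [2] with a log-normal parent passes, on cooling, from one to two and then to three phases. They noted that equilibria with more phases, which they did not examine, could invalidate their stability test.

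Later work (see ref. 3 for a review of the methods) and studies of related systems support this concern. Long tails strongly shift the cloud points of polymers [4] and rods [5]. Sear [6] argued that hard spheres with a slowly decaying size-distribution form infinitely many solid phases. Closest to our problem, Wilding *et al.* [7] showed that a fluid with size-dependent attractions is very sensitive to the upper size cutoff, and discussed the likely appearance of new phases as it is raised. As far as we know, the equilibrium of such a fluid has not been determined, nor have its phases been counted.

In the present study we do this for the model of ref. 1. As there, only fluid phases are considered, and the parent $h_0(\sigma)$ is fixed. We take it to be bounded and of finite variance, with average density $0<\eta_0<1$. We prove three statements.

**(A)** *Exactly one fractionation minimizes the free-energy. Its phases form a finite or infinite sequence.*

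**(B)** *The sequence is finite if and only if, for some real $b$,*
$$\int_0^\infty h_0(\sigma)\,e^{4\sigma^2/t-b\sigma}\,d\sigma<\infty .\tag{1}$$

**(C)** *Let $h_0$ extend to a zero-free analytic function in a half-plane $\mathrm{Re}\,\sigma>\sigma_0$, where $|h_0'/h_0|\le C|\sigma|^{-2/3}$. For every $t$ and $\eta_0$ there is a positive odd integer $J$ such that the number of phases of mean size below $\sigma$ satisfies*
$$N(\sigma)\sim\Big(\frac{81J}{16\pi^2}\Big)^{1/3}\Big(\frac{\sigma^2}{t}\Big)^{2/3},\qquad\sigma\to\infty .\tag{2}$$

Statement (C) covers every log-normal parent, as well as power-law tails. We do not determine $J$.

Our method maps the fluid onto a Gaussian mixture problem. Optimality conditions and discreteness arguments for such problems are classical [8]. An exponent $4/3$ is also known for the support size of the optimal input of the peak-limited Gaussian channel. It was predicted by Abbott and Machta [9], obtained as a lower bound in ref. 10, and established with its amplitude by Li [11] and by Fan *et al.* [12]. With ref. 12 we share the use of weighted contact identities, band-limited tests and lower supporting slopes. Those proofs, however, count zeros for a finite symmetric support bounded by hard edges. This is not available for an untruncated parent, and we use none of their results.

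Statement (A) is proved in section II and statement (B) in section III. Section IV compares the equilibrium with a continuum of phases, and section V derives eq. (2). Section VI contains our conclusions.

## II. The polydisperse vdW free-energy and its convex envelope

In the $\{l=1,n=0\}$ model of ref. 1 all particles have the same volume, which we take as the unit, and the attraction is proportional to $\sigma\sigma'$. Put $s=\sigma\sqrt{8/t}$. Up to terms linear in $\rho(s)$, the free-energy density divided by $k_BT$ is
$$f[\rho]=\int\rho\Big\{\ln\frac{\rho}{1-\eta}-1\Big\}ds-\frac{x^2}{2},\qquad \eta=\int\rho\,ds<1,\quad x=\int s\rho\,ds .\tag{3}$$
A fractionation is any family of phases, discrete or continuous, whose volume average is the parent density $\rho_0(s)$. Its free-energy is the volume average of (3).

Let $\phi_\tau$ be the centered Gaussian density of variance $\tau$, and $\phi=\phi_1$. Among positive measures $w$ of mass $1-\eta_0$ on the real line we minimize
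$$-\int\rho_0\ln(\phi*w)\,ds+\frac12\int x^2\,dw .$$
Both terms are non-negative, and both are finite for a point mass. The second makes minimizing sequences tight, so a minimizer exists by Fatou's lemma. For this $w$ put
$$q=\phi*w,\qquad \zeta=\rho_0/q,\qquad (1-\eta_0)P=\eta_0-\tfrac12\int x^2dw .$$
Moving $w$ toward $(1-\eta_0)\delta_x$ gives the first relation below, and the definition of $P$ gives the second:
$$G(x):=P+\frac{x^2}{2}-(\phi*\zeta)(x)\ge0,\qquad \int G\,dw=0 .\tag{4}$$
In particular $P>0$ and
$$\int_x^{x+1}\zeta\,ds\le C(1+x^2).\tag{5}$$

The function $G$ is entire. Since $\zeta=0$ for $s<0$, it tends to $+\infty$ as $x\to-\infty$. Its zeros are therefore isolated, and $w=\sum_jw_j\delta_{x_j}$ with $G(x_j)=G'(x_j)=0$. With $D_j=P+x_j^2/2$, define phases and volume fractions by
$$\rho_j(s)=\frac{\phi(s-x_j)\zeta(s)}{1+D_j},\qquad v_j=w_j(1+D_j).\tag{6}$$
The two conditions at $x_j$ give $\eta_j=D_j/(1+D_j)$ and $\int s\rho_j=x_j>0$. Also $\sum v_j=1$ and $\sum v_j\rho_j=q\zeta=\rho_0$. Hence (6) is a fractionation.

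To test its global stability, put $\mu(s)=P+\ln[\phi(s)\zeta(s)]$. For any phase $\rho$ with moments $\eta$ and $x$, let $\tilde\rho=(1-\eta)\phi(s-x)\zeta(s)$. Direct substitution gives
$$f[\rho]-\int\mu\rho+P=\int\Big\{\rho\ln\frac{\rho}{\tilde\rho}-\rho+\tilde\rho\Big\}+(1-\eta)G(x).\tag{7}$$
Both terms on the right are non-negative. They vanish together exactly when $\rho$ has the form (6) at a zero of $G$. Thus $\mu$ and $P$ are the reduced chemical potential and pressure of a global tangent plane.

Averaging (7) over an arbitrary fractionation shows that (6) is a minimizer, and that every minimizer consists of such phases. Its weights $w'$ must satisfy $\phi*w'=q$ wherever $\rho_0>0$. By analyticity this holds everywhere, so $w'=w$. This proves (A).

## III. Truncated and untruncated parent-phase size-distributions

In the variable $s$, condition (1) says that $\rho_0e^{s^2/2-bs}$ is integrable for some $b$.

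Suppose the number of phases is finite, and let $x_N$ be the largest atom. Then $q\le Ce^{-s^2/2+x_Ns}$ for $s>0$. Hence $\rho_0e^{s^2/2-(x_N+1)s}\le C\zeta e^{-s}$, which is integrable by (5).

Conversely, suppose the condition holds and there are infinitely many atoms. Then some $x_j\ge b$, so $\zeta\le C\rho_0e^{s^2/2-bs}$ is integrable and $\phi*\zeta$ is bounded. By (4), $G(x)\to\infty$ as $x\to\infty$, and $G$ has finitely many real zeros. This contradiction proves (B).

Three cases are of interest.

- Log-normal and Schulz-Zimm parents violate (1) at every $t$, however small their polydispersity. No state with finitely many phases is then globally stable.
- A parent $h_0\propto e^{-(\sigma-1)^2/2\delta^2}$ on $\sigma>0$ has finitely many phases for $t\ge8\delta^2$ and infinitely many for $t<8\delta^2$, at any density.
- A truncated parent always has finitely many phases.

In the last case, *the number of phases diverges when the truncation is removed*, if the limiting parent violates (1). Indeed, let parents of density $\eta_0$ converge pointwise and have at most $N$ phases each. Since $P>0$, both $P$ and $\int x^2dw$ are bounded. A subsequence of the measures $w$ then converges to a measure with at most $N$ atoms. By Fatou's lemma the limit obeys (5), and the first half of the above proof yields (1).

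The absence of finite equilibria is not special to (3). Consider the general model of ref. 2, with volumes $\sigma^{3n}$ and attractions proportional to $(\sigma^n+\sigma'^n)^3(\sigma\sigma')^l$, where $l>0$ and $n\ge0$. In any finite fractionation of a log-normal parent, some phase $\rho$ has a mass $m_L\ge e^{-C\ln^2L}$ in $[L,2L]$ for arbitrarily large $L$. For a small fixed $\theta>0$, add to it
$$\delta\rho=\theta\rho+\theta L^{-3n}m_L^{-1}\rho\,\mathbf 1_{[L,2L]} .$$
The ideal and excluded-volume terms contribute $O(\ln^2L)$ to the distance from the tangent plane at $\rho$. The attraction contributes at most $-c\theta^2L^{l}$. The distance is negative for large $L$, so this phase is not globally stable.

## IV. Infinite-phase equilibria: deviation from a continuum of phases

From here on the hypothesis of (C) is in force. Positive constants $c,C$ may depend on $t$ and on the parent.

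### A. The reference continuum

Define
$$\zeta_*=P+\tfrac12(s^2-1),\qquad q_*=\rho_0/\zeta_*,\qquad u=\zeta_*-\zeta,\qquad \psi=q/q_*-1 .$$
Then $G=\phi*u$. For $s\ge x_*$, with $x_*$ a large constant, $u=\zeta_*\psi/(1+\psi)$. For $s<x_*$, $|u|\le C(1+s^2)$. Each of the functions $g=\rho_0,\zeta_*,q_*$ varies slowly:
$$|\ln[g(z)/g(x)]|\le C|z-x|\,x^{-2/3}\qquad(x,\ \mathrm{Re}\,z\ge x_*).\tag{8}$$

By (5), half of the mass $D_j$ of $\phi(s-x_j)\zeta(s)$ lies within a fixed distance of $x_j$. Multiplying by $w_j$, summing over $x_j\in[x,x+1]$ and using $q\zeta=\rho_0$, we get
$$w([x,x+1])\le Cq_*(x).\tag{9}$$
Hence $q\le Cq_*$. By (5) again, $q\ge cq_*$ somewhere in every unit interval. With (9), this puts a mass $cq_*(x)$ of $w$ within a fixed distance of each $x$, so $q\ge cq_*$ throughout. Since $|q(s+iy)|\le q(s)e^{y^2/2}$, we have for $s\ge x_*$
$$c\le1+\psi(s)\le C,\qquad|\psi(s+iy)|\le Ce^{y^2/2+C|y|s^{-2/3}} .\tag{10}$$

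The function $\int q_*(s+iy)\phi_{1-\tau}(y)\,dy$ is a bounded solution of the heat equation for $s\ge x_*$ and $0\le\tau\le1$. Let $w_*$ be its value at $\tau=0$, extended by zero to $s<x_*$. By (8), $w_*=q_*[1+O(s^{-2/3})]>0$ for $s\ge x_*$. By the maximum principle the solution differs from $\phi_\tau*w_*$ by $O(e^{-(s-x_*)^2/2})$. The finite signed measure $m=w-w_*dx$ therefore satisfies, for $s\ge x_*$ and $0<\tau\le1$,
$$(\phi_\tau*m)(s)=\int(q_*\psi)(s+iy)\,\phi_{1-\tau}(y)\,dy+O(q_*e^{-s^2/3}).\tag{11}$$
In particular $F:=\phi*m=q_*[\psi+O(e^{-s^2/3})]$.

For a weight $\chi\ge0$ put $\Gamma(r)=\int\chi(y)G(y+r)\,dw(y)$. By (4),
$$\Gamma(r)=\int\chi(y)G(y+r)w_*(y)\,dy+\int u(s+r)\,[\phi*(\chi m)](s)\,ds\ \ge\ 0=\Gamma(0).\tag{12}$$
We shall use (12) with three different weights.

### B. The deviation tends to zero

Take $\chi(y)=e^{-|y-x|/L}$ with $L=\sqrt x$. By (9), $|\phi*(\chi m)-\chi F|\le C\chi q_*/L$ on $s\ge x_*$. The second integral in $\Gamma(0)$ is non-positive, so
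$$\int_{x_*}^\infty\chi\rho_0\psi^2\le\frac CL\int_{x_*}^\infty\chi\rho_0|\psi|+Ce^{-\sqrt x}.$$
By (8), $\int_{x_*}^\infty\chi\rho_0\le CL\rho_0(x)$ and $\rho_0(x)\ge e^{-Cx^{1/3}}$. The Cauchy-Schwarz inequality then bounds the left side by $C\rho_0(x)/L$. As $\psi'$ is bounded by (10), we conclude that $\psi(x)\to0$. We enlarge $x_*$ so that $|\psi|<1$ beyond it.

### C. The deviation cannot decay too fast

We now show that *$\psi$ does not decay faster than every exponential*. Suppose that it does. For $s\ge x_*$ put $\alpha=|\psi|+e^{-s^2/3}$. Let $S(\gamma)=\max_s e^{\gamma s}\alpha(s)$, and let $X(\gamma)$ be the largest maximizer. It increases to infinity with $\gamma$.

Take $\chi=e^{2\gamma y}$, so that $\phi*(\chi m)=e^{2\gamma s+2\gamma^2}F(s+2\gamma)$. Put
$$M(\gamma)=\int e^{2\gamma y}Gw_*\,dy,\qquad I(r)=\int e^{\gamma s}u(s)\,e^{\gamma(s+r)}F(s+r)\,ds .$$
The second term of $\Gamma(2\gamma-r)$ equals $e^{\gamma r-2\gamma^2}I(r)$. For $|r|\le1$ the first is at most $e^{-4\gamma^2+C\gamma}M$, by (8). Thus, for large $\gamma$,
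$$M=-I(2\gamma),\qquad I(r)\ge-e^{-\gamma^2}M\quad(|r|\le1).\tag{13}$$
So $I$ can barely become negative near zero. We shall see that it must nevertheless oscillate there.

*Choice of $\gamma$.* By (13), $M(\gamma)\le CS(\gamma+1)^2$. If $S(\gamma)\le e^{0.9\gamma^2}$ for all large $\gamma$, choosing $\gamma=x/1.8$ gives $\int_x^{x+1}G\le e^{-5x^2/9+O(x)}$. On the imaginary axis the same entire function is $O(e^{y^2/2})$. But the indicator of a nonzero entire function of order two and finite type obeys $h(0)+h(\pi/2)\ge0$ [13], whereas $-5/9+1/2<0$. Hence $S(\nu)\ge e^{0.9\nu^2}$ for some arbitrarily large $\nu$.

Starting from such a $\nu$, and following Borel's growth lemma, replace $\nu$ by $\nu+4X(\nu)^{-2/5}$ as long as this raises $X$ by more than $X^{5/8}$. The steps sum to $o(1)$, because $X^{3/8}$ grows at least linearly with their number. The process stops, because $X$ is locally bounded. At the final $\nu$ put
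$$X=X(\nu),\quad\epsilon=X^{-2/5},\quad\gamma=\nu+2\epsilon,\quad\Lambda=[X,X+X^{5/8}],\quad S=S(\gamma).$$
Then $S\ge e^{0.8\gamma^2}$, which implies $\gamma\le CX$. The maximizers at $\nu$ and $\nu+4\epsilon$ both lie in $\Lambda$, so
$$e^{\gamma's}\alpha(s)\le S(\gamma')\,e^{-\epsilon\,\mathrm{dist}(s,\Lambda)}\qquad(|\gamma'-\gamma|\le\epsilon).\tag{14}$$

Call a quantity negligible if it is $O(e^{-X^c})$, and set
$$V_1=\frac{e^{\gamma s}u}{S\zeta_*(X)},\qquad V_2=\frac{e^{\gamma s}F}{Sq_*(X)} .$$
By (8) and (14), both are negligible in $L^1$ and $L^2$ at distances from $\Lambda$ exceeding $X^{5/8}$. Within that distance, $e^{\gamma s-s^2/3}\le Se^{-s^2/48}$ shows that both equal $(1+o(1))e^{\gamma s}\psi/S$ up to negligible terms. In particular $\sup|V_2|\to1$.

*Frequency content.* Let $\Psi$ be bounded and analytic between the lines $\mathrm{Re}\,z=a$ and $\mathrm{Re}\,z=b$. If $\ln|\Psi(a+i\xi)|\le A_0$ and $\ln|\Psi(b+i\xi)|\le A_1\pm\xi^2/2$, then on the line $\mathrm{Re}\,z=a+\theta(b-a)$
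$$\ln|\Psi|\le(1-\theta)A_0+\theta\big[A_1\pm\tfrac12\xi^2\pm\tfrac16(1-\theta^2)(b-a)^2\big].\tag{15}$$
This follows from the Phragmén-Lindelöf principle, the right side being a harmonic polynomial.

First take $\Psi=\int e^{zs}F\,ds/q_*(X)$, with $a=\gamma+\epsilon$, $b=0$, $\theta=\epsilon/a$ and the lower sign. By (14) we may take $A_0=\ln S+2\epsilon X+O(\ln X)$. Since $m$ is finite, $A_1=O(X^{1/3})$. Thus
$$\ln|\hat V_2(\xi)|\le3\epsilon X-\theta\xi^2/2 ,$$
and $\hat V_2$ is negligible in $L^1$ and $L^2$ for $|\xi|\ge K:=4\sqrt{\gamma X}$. It follows that $\|V_2\|_2^2\ge c/K$, and then that $\|V_1-V_2\|_2=o(\|V_2\|_2)$.

Next take
$$\Psi=\frac1{\zeta_*(X)}\int e^{zs}u\,ds=\frac{e^{-z^2/2}}{\zeta_*(X)}\int e^{zy}G\,dy ,$$
with $a=\gamma-\epsilon$, $b=2a-1$, $\theta=\epsilon/(a-1)$ and the upper sign. Here $A_0=\ln S(a)+O(\ln X)$. Since $w_*\ge ce^{-y}$ beyond $x_*$, eqs. (13) and (14) give $\int e^{by}G\le X^CS(a)^2$. Hence $A_1=2\ln S(a)-b^2/2+O(\ln X)$. Using $\ln\alpha(X(a))\le-2X(a)$, we have
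$$(1+\theta)\ln S(a)\le\ln S(a)+\epsilon X(a)-\theta X(a)\le\ln S-\theta X .$$
Eq. (15) now yields
$$\ln|\hat V_1(\xi)|\le\theta(\xi^2/2-X-\gamma^2)+O(\ln X).$$
For $|\xi|\le\sqrt X$ the first term is at most $-\epsilon\sqrt X=-X^{1/10}$. So $\hat V_1$ is negligible there.

*The contradiction.* Let $R(r)=\|V_2\|_2^{-2}\int V_1(s)V_2(s+r)\,ds$, a positive multiple of $I(r)$. We have $|R|\le2$ everywhere. The bound on $\hat V_2$ gives $R\ge1/3$ for $|r|\le1/K$, and (13) gives $R\ge-2e^{-\gamma^2}$ for $|r|\le1$.

Choose a Schwartz function $T\ge0$ with $T(0)>0$ and spectrum in $[-1,1]$. Then
$$\int R(r)\sqrt X\,T(\sqrt Xr)\,dr\ge c\gamma^{-1/2}-Ce^{-\gamma^2}-C/X\ge c'X^{-1/2}.$$
By Parseval's formula and the bound on $\hat V_1$, the same integral is negligible. This proves the claim.

## V. The number of coexisting phases

The number of phases is governed by
$$Y(s)=\big[2\ln(1/|\psi(s)|)\big]^{3/2}\in(0,\infty],\qquad s\ge x_* ,$$
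which tends to infinity by section IV B. We first study $\psi$ near points where $Y$ is touched from below.

### A. Local bounds

Consider sequences $x\to\infty$ and $k\to\infty$ with $k^2=O(x)$, and a bounded sequence $\gamma\ge0$. Here and in section V B the origin is moved to $x$. Bars denote values at $x$. By (8), the slow factors differ from their barred values by at most a factor $e^{C|z|/k}$, and by a factor $1+o(1)$ when $z=O(k)$. We write $B(d)$ for any function $Ce^{Cd^2/k^2}$, and assume
$$|\psi(d)|\le B(d)\,e^{-k^2/2-\gamma d}\qquad(|d|\le x/2).\tag{16}$$
Put $\vartheta(z)=kz+\gamma z^2/2k$ and $\kappa=k+\gamma d/k$, so that $\mathrm{Im}\,\vartheta(d+iy)=\kappa y$.

*Bound on $\psi$.* Consider $\psi(z)\exp(k^2/2+\gamma z+i\vartheta-Cz^2/k^2)$ in the rectangle $|d|\le x/4$, $0\le y\le k$. It is bounded on the bottom by (16) and on the top by (10). On the sides it is at most $e^{Cx}$, but their harmonic measure seen from $|d|\le x/8$ is $O(e^{-cx/k})$. Therefore
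$$|\psi(d+iy)|\le B(d)\,e^{-k^2/2-\gamma d+\kappa|y|}\qquad(|d|\le x/8,\ |y|\le k).\tag{17}$$

*Bound on $G$.* In (12) take $\chi(y)=\exp(\lambda y-\beta y^2/2k^2)$, with $\lambda=2\gamma+a/k$. Here $a$ is a fixed real number and $\beta$ a large constant. Completing the square gives
$$[\phi*(\chi m)](s)=\sqrt\tau\,e^{\tau\lambda s+\tau\lambda^2/2-(1-\tau)s^2/2}\,(\phi_\tau*m)(s'),\tag{18}$$
where $\tau=(1+\beta/k^2)^{-1}$ and $s'=\tau(s+\lambda)$.

Insert (17) in (11). The range $|y|>k$ contributes $\bar q_*O(e^{-ck^4})$, by (10). For $|s|\le x/10$ we obtain
$$|(\phi_\tau*m)(s')|\le\bar q_*B(s)\,e^{-k^2/2-\gamma s},$$
where the constant in the exponent of $B$ does not depend on $\beta$.

For $r=O(1/k)$ and $s=k\xi$, the second integrand in (12) is thus dominated by $C\bar\rho_0e^{-k^2}e^{-\xi^2}$. Distances beyond $x/10$ contribute $o(\bar\rho_0e^{-k^2})$ to both integrals. Indeed $s^2/k^2\ge c|s|\ge c'x$ there, and $\beta$ is large. From $\Gamma(0)=0$ we get
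$$\int\chi Gw_*\le C\bar\rho_0\,k\,e^{-k^2}.\tag{19}$$

*The linear part of $G$.* Define $G_1(z)=\int_{-x/2}^{x/2}\phi(z-s)\zeta_*(s)\psi(s)\,ds$. For $|d|\le x/4$ and $|y|\le2k$,
$$|(G_1-G)(d+iy)|\le\bar\zeta_*B(d)\,e^{-k^2-2\gamma d+y^2/2},\qquad|G_1(d+iy)|\le C\bar\zeta_*e^{y^2/4}.\tag{20}$$
The first bound follows from $\zeta_*\psi-u=\zeta_*\psi^2/(1+\psi)$. The second follows from (10) on moving the contour to $\mathrm{Im}\,s=y/2$. The end pieces are $O(e^{-cx^2})$ in both cases.

Put $\tilde G=\bar\zeta_*^{-1}G_1\exp(k^2+2\gamma z+i\vartheta-Cz^2/k^2)$. The function $\ln\big(k^{-1}\int_0^k|\tilde G(z+r)|\,dr\big)$ is subharmonic. By (19) and (20) it is bounded above at $y=0$ and at $y=2k$. The rectangle argument used for (17) then gives
$$\frac1k\int_0^k|\tilde G(d+r+iy)|\,dr\le C\qquad(|d|\le x/8,\ 0\le y\le2k).\tag{21}$$

Finally, for $|\mathrm{Re}\,z|=O(k)$ and $|\mathrm{Im}\,z|\le1$,
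$$\int_{-3k/2}^{3k/2}G_1(z+iy)\phi(y)\,dy=(\zeta_*\psi)(z)+O\big(\bar\zeta_*e^{-9k^2/16+Ck}\big).\tag{22}$$
To see this, write the left side as
$$\int_{-x/2}^{x/2}(\zeta_*\psi)(s)\,e^{-(z-s)^2/2}\,\frac{\sin[3k(z-s)/2]}{\pi(z-s)}\,ds .$$
Split the sine into exponentials and move the two contours to $\mathrm{Im}\,s=\pm3k/4$. The residue gives the main term, and (10) bounds the rest.

### B. Quantization of the slope

*Consider a sequence of concave functions $b$ such that $Y-b$ attains its minimum at points $x\to\infty$. Put $k=Y(x)^{1/3}$ and $p=b'(x)\ge0$. Suppose that $k^2=O(x)$ and $p=O(k)$, that $b'-p$ is uniformly bounded, and that $b'(x+k\xi)-p\to0$ for each $\xi$. Then*
$$\cos(2p/3)\to-1 .\tag{23}$$

To prove this, put $\gamma=p/3k$. It suffices to treat a subsequence along which $\gamma$ converges and $e^{2i\gamma k}\to e^{i\omega}$. We keep the symbol $\gamma$ for the limit.

With the origin at $x$, we have $Y(d)\ge k^3+pd-E(d)$, where $0\le E\le C|d|$ and $E(k\xi)=o(k)$. The inequality $(1+v)_+^{2/3}\ge1+2v/3-v^2/3$ gives (16). Taylor expansion gives, locally uniformly in $\xi$,
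$$e^{k^2/2+\gamma k\xi}\,|\psi(k\xi)|\le e^{\gamma^2\xi^2/2}+o(1),\tag{24}$$
and the left side equals one at $\xi=0$.

*The wave form of $\psi$.* Define analytic functions
$$A_k(z/k)=\bar\zeta_*^{-1}\,e^{k^2/2+\gamma z-i\vartheta(z)}\int_0^{3k/2}G_1(z-iy)\phi(y)\,dy .$$
Let $z=d+iy'$ with $d=O(k)$ and $|y'|\le k/10$. Including the prefactor, the integrand is at most $C|\tilde G(d+i|y-y'|)|$ times a weight. This weight is $e^{-(y-\kappa)^2/2}$ for $y\ge y'$, and $e^{-k^2/4}$ for $y<y'$.

By (21) and the mean value inequality, the $A_k$ are locally bounded in the strip $|\mathrm{Im}\,\xi|<1/10$. A subsequence converges to a limit $A$. For $z=k\xi+O(1)$ with $\xi$ real and $\mathrm{Im}\,z=O(1/k)$, eq. (22) becomes
$$e^{k^2/2+\gamma z}\psi(z)=A(\xi)e^{i\vartheta(z)}+\overline{A(\xi)}\,e^{-i\vartheta(z)}+o(1).\tag{25}$$
By (24), the function $a_0(\xi)=|A(\xi)|^2e^{-\gamma^2\xi^2}$ is bounded, and $a_0(0)>0$.

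*The limit of eq. (12).* Set $r=\varrho/k$ with $\varrho$ fixed. Eqs. (11), (17) and (25) show that $(\phi_\tau*m)(s')/\bar q_*$ has the same wave form as $\psi(s')$, multiplied by $e^{\beta/2}$. With $\beta'=\beta-2\gamma^2$ and $s=k\xi$,
$$\vartheta(s')-\vartheta(s+r)=2\gamma k+a-\beta'\xi-\varrho+o(1).$$
The terms containing the sum of the two phases oscillate away. By (18) and the domination found in section V A, the second integral in (12), divided by $\bar\rho_0ke^{-k^2}$, tends to
$$2e^{\beta/2}\int a_0(\xi)\,e^{a\xi-\beta'\xi^2/2}\cos(\omega+a-\beta'\xi-\varrho)\,d\xi .$$
For $a=\beta'\xi_0$ this is a positive multiple, independent of $\varrho$, of
$$\mathrm{Re}\big[e^{i(\omega-\varrho)}H(\xi_0-i)\big],\qquad H(z)=\int a_0(\xi)\,e^{-\beta'(\xi-z)^2/2}\,d\xi .\tag{26}$$

The first integral in (12) changes with $r$ only by $o(\bar\rho_0ke^{-k^2})$. Indeed, for $|y|\le x/10$, shifting $\chi w_*$ by $r$ multiplies it by $1+o(1)e^{2|y|/k}$, and (19) applies with $a\pm2$ in place of $a$.

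Since $\Gamma(r)\ge\Gamma(0)$, expression (26) is minimal at $\varrho=0$. This means that
$$e^{i\omega}H(\xi_0-i)=-|H(\xi_0-i)|\qquad\text{for all real }\xi_0 .$$
As $H$ is real on the real axis, it follows that $H(z+2i)=e^{2i\omega}H(z)$. Now $H$ is entire and bounded in horizontal strips, so by Liouville's theorem it is a positive constant. Therefore $e^{i\omega}=-1$. Since $2\gamma k=2p/3$, this is (23).

### C. The asymptotic slope

Put $p_\infty=\liminf_{s\to\infty}Y(s)/s$. We show first that it is finite.

If it is not, then for $p_n=3\pi n$ the function $Y-p_ns$ has a minimizer $x_n$. Both $x_n$ and $k_n=Y(x_n)^{1/3}$ increase to infinity. Suppose $p_n=O(k_n)$ along a subsequence. Then $k_n^3\le C+p_nx_n$ gives $k_n^2=O(x_n)$, and (23) contradicts $\cos(2p_n/3)=1$. Hence $p_n/k_n\to\infty$. From
$$p_n(x_{n+1}-x_n)\le k_{n+1}^3-k_n^3\le\tfrac32k_{n+1}(k_{n+1}^2-k_n^2)$$
we get $x_n=o(k_n^2)$. On $[x_n,x_{n+1}]$ we have $Y(s)\ge k_n^3+p_n(s-x_n)$, with $k_n\gg\sqrt{x_n}$ and $p_n\gg\sqrt s$. Thus $Y/s^{3/2}\to\infty$, which was excluded in section IV C.

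Now choose $0\le p_-<p_\infty<p_+$, taking $p_-=0$ if $p_\infty=0$. Let $b$ be concave, equal to $p_+s$ for $s\le X$, and of slope $p_-$ for large $s$. Then $Y-b$ attains its minimum, which tends to $-\infty$ as $X\to\infty$. The minimizer $x$ therefore tends to infinity, and for large $X$
$$(p_\infty-o(1))\,x\le k^3\le p_+x .\tag{27}$$

Let first the slope of $b$ decrease linearly from $p_+$ to $p_-$ over $[X,2X]$. Then (23) applies, so $[p_-,p_+]$ contains an odd multiple of $3\pi/2$. Shrinking this interval gives
$$p_\infty=3\pi J/2,\qquad J\in\{1,3,5,\dots\}.\tag{28}$$

Let next the slope jump from $p_+$ to $p_-$ at $X$, with $p_\pm$ close to $p_\infty$. If $|x-X|/k$ were unbounded, (23) would apply with $p=p_+$ or $p=p_-$, which is impossible. So every large $X$ lies within $O(k)$ of a point $x$ obeying (27). At this point $|\psi(x)|=e^{-k^2/2}$ and $Y(x+d)\ge k^3-p_+|d|$. In particular (16) holds with $\gamma=0$.

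### D. Counting the phases

We show that, within any distance $O(k)$ of these points $x$, the atoms $x_j$ have density $(1+o(1))k/2\pi$ on the scale $k$.

*Lower bound.* Let $y_0=x+O(k)$. From $\phi_k=\phi_{k-1}*\phi$, evaluated at complex argument, and from (16),
$$\Big|\int e^{i\nu(y-y_0)}\phi_k(y-y_0)\,dm\Big|\le e^{\nu^2k/2(k-1)}\int\phi_{k-1}(s-y_0)|F(s)|\,ds\le C\bar q_*e^{-c\epsilon k^2}$$
for $|\nu|\le k'=(1-\epsilon)k$, where $\epsilon>0$ is small and fixed. Consider
$$T_0(y)=\big[(\pi+\epsilon)^2-y^2\big]\frac{\cos^2(y/2)}{(\pi^2-y^2)^2}.$$
This function is integrable, has spectrum in $[-1,1]$, and is non-positive for $|y|\ge\pi+\epsilon$. Its integral is positive. Indeed $g=\cos(y/2)/(\pi^2-y^2)$ is proportional to the Fourier transform of $\cos\pi\nu$ on $[-\frac12,\frac12]$, so that $\int y^2g^2=\pi^2\int g^2$.

The test function $T_0(k'(y-y_0))\,\phi_k(y-y_0)$ thus has an integral at least $c_\epsilon\bar q_*k^{-3/2}$ against $w_*$. Its integral against $m$ is much smaller, so its integral against $w$ is positive. There is therefore an atom within $(\pi+\epsilon)/k'$ of $y_0$. All gaps are at most $(2\pi+o(1))/k$.

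*Upper bound.* Consider the subharmonic functions $U_k(\xi)=k^{-2}\ln|G(x+k\xi)/\bar\zeta_*|$. By (20), (21) and the mean value inequality,
$$U_k\le|\mathrm{Im}\,\xi|-1+O(1/k)$$
locally in $|\mathrm{Im}\,\xi|<2$, and the same bound holds with $G_1$ in place of $G$.

Eq. (22) at $z=0$ provides a $y\in[0,3k/2]$ with $|G_1(iy)|\ge c\bar\zeta_*k^{-1}e^{(y^2-k^2)/2}$. The upper bound forces $y=k+O(\sqrt k)$. At that height $G_1-G$ is negligible, by (20). Hence $U_k\to0$ along points tending to $\xi=i$.

By the compactness theorem for subharmonic functions and Hartogs' lemma [14], every subsequence has a further one converging in $L^1_{\rm loc}$ to a subharmonic $U\le|\mathrm{Im}\,\xi|-1$ with $U(i)=0$. The maximum principle and reflection symmetry give $U=|\mathrm{Im}\,\xi|-1$. Taking Laplacians, the counting measure of the zeros of $G(x+k\xi)$, divided by $k^2$, tends to $d\xi/\pi$ on the real axis. Every atom is a zero of order at least two, so the atoms have density at most $(1+o(1))k/2\pi$.

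Combining the two bounds with (27), and letting $p_+\downarrow p_\infty$, we find that $[X,X+X^{1/3}]$ contains $(1+o(1))\,p_\infty^{1/3}X^{2/3}/2\pi$ atoms. Summation gives
$$\#\{j:\ x_j\le X\}\sim\frac3{8\pi}\,p_\infty^{1/3}X^{4/3}.$$
By (6), the mean size of phase $j$ is $\sigma_j=\sqrt{t/8}\;x_j(1+1/D_j)$. Inserting $X\sim\sigma\sqrt{8/t}$ and (28) yields eq. (2). This proves (C).

## VI. Conclusions

The global stability problem left open in ref. 1 has been solved for the model studied there. For its untruncated log-normal parent, none of the one-, two- or three-phase states is the true equilibrium. At every temperature and density the equilibrium is an infinite sequence of phases, whose mean sizes grow as $\sigma_j\propto t^{1/2}j^{3/4}$. Truncation makes the number of phases finite, but this number diverges as the cutoff is removed.

Since $\psi\to0$, eq. (6) also describes the distant phases. They have asymptotically Gaussian size-distributions of variance $t/8$, and densities given by $1-\eta_j\sim t/4\sigma_j^2$. By (9), the phases beyond size $\sigma$ hold a fraction at most $C\int_\sigma^\infty h_0$ of the particles, so they are easily missed in a numerical search. They also approach close packing, where the solid phases ignored here and in ref. 1 would intervene in a real dispersion.

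The exponent in eq. (2) is independent of the temperature, the density and the parent within the class considered. The amplitude is at least $(81/16\pi^2)^{1/3}\approx0.80$, and can exceed this value only by the cube root of an odd integer. We expect $J=1$, the value that corresponds to the channel problem [11,12], except perhaps in special states, but we have not proved it. The exact counting law for the Schulz-Zimm parent, which falls under (B) but not under (C), also remains open.

## References

1. L. Bellier-Castella, M. Baus and H. Xu, *Three-phase fractionation of polydisperse fluids*, arXiv:cond-mat/0105522.
2. L. Bellier-Castella, H. Xu and M. Baus, J. Chem. Phys. **113**, 8337 (2000).
3. P. Sollich, J. Phys.: Condens. Matter **14**, R79 (2002).
4. K. Šolc, Macromolecules **8**, 819 (1975).
5. A. Speranza and P. Sollich, arXiv:cond-mat/0208193.
6. R. P. Sear, Phys. Rev. Lett. **82**, 4244 (1999).
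7. N. B. Wilding, P. Sollich, M. Fasolo and M. Buzzacchi, J. Chem. Phys. **125**, 014908 (2006).
8. B. G. Lindsay, Ann. Statist. **11**, 86 (1983); K. Rose, IEEE Trans. Inf. Theory **40**, 1939 (1994).
9. M. C. Abbott and B. B. Machta, J. Stat. Phys. **176**, 214 (2019).
10. I M. T. H. Firdaus, L. Barletta and A. Dytso, arXiv:2612.01667.
11. L. Li, arXiv:2612.10235.
12. L. Fan, J. Zou, J. Gao and J. Wang, arXiv:2612.08808.
13. B. Ya. Levin, *Lectures on Entire Functions* (AMS, 1996), Lecture 8.
14. L. Hörmander, *The Analysis of Linear Partial Differential Operators I* (Springer, 1983), Theorem 4.1.9.
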